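\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\Omega}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathsf P}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
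\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Global solvability of elliptic systems on domains of $\R^3$]
{Global solvability of elliptic systems with\\ constant coefficients on domains of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every elliptic system with constant coefficients in three real variables, we determine all the domains on which it can be solved for arbitrary compatible data. The system may be overdetermined, with multiple characteristics and lower order terms, and nothing is assumed on the boundary of the domain. We attach to the system finitely many real directions, its axes. Solvability is equivalent to a minimum principle for the boundary distance along each axis, together with at most two topological conditions. The proof rests on a splitting of the solution sheaf, modulo entire solutions, into sheaves that are constant along the axes. We deduce necessary and sufficient conditions for the existence of monogenic primitives, for Boggio's decomposition and for the elimination of a component of the Papkovich--Neuber vector potential.
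\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to solve the global solvability problem for elliptic systems with constant coefficients in three variables. Let $\PP$ be a matrix of polynomials. The system
\begin{equation}\label{eq:system}
\PP(\partial)u=f
\end{equation}
is called \emph{solvable} on a domain $\OO$ if it has a smooth solution on $\OO$ for every smooth $f$ that satisfies the compatibility conditions. Ehrenpreis \cite{Ehrenpreis}, Malgrange \cite{MalgrangeBourbaki} and Palamodov \cite{Palamodov} proved that every system is solvable on every convex domain. The problem is to describe all the domains on which a given system is solvable. For a single elliptic equation there is no condition \cite{Malgrange}. For the gradient the condition is $H^1(\OO,\C)=0$, and for the Cauchy--Riemann system in $\C^2$ the question amounts to the Levi problem. Non-convex domains are discussed for general systems in \cite{Palamodov}. See also \cite{AndreottiNacinovich} for the real analytic category and \cite{KashiwaraKawai} for the local theory of elliptic systems at a boundary point.

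In two variables every elliptic system is built from a determined system and a system with finite-dimensional solution space. Three variables is the first case in which the shape of the domain matters, and not only its topology. One instance is classical in elasticity. Eubanks and Sternberg \cite{EubanksSternberg} showed that a component of the Papkovich--Neuber vector potential can be dropped when the body is convex in the corresponding direction, and Millar \cite{Millar} showed that some convexity of the boundary is necessary in general (see also \cite{TranCong}). This is the solvability problem for the pair $\Delta,\partial_3$. As far as we know, no characterization was available for general elliptic systems in $\R^3$.

Let $M$ be the module over $\C[\zeta_1,\zeta_2,\zeta_3]$ defined by \eqref{eq:system}, and let $M_k$ be its largest submodule with support of dimension at most $k$. The support of $M_1$ has finitely many points at infinity. If the system is elliptic, none of them is real, and each such point $[\zeta]$ determines the real line $\{x\in\R^3:\zeta\cdot x=0\}$. We call these lines the \emph{axes} of the system. We say that $\OO$ is \emph{pseudoconvex along} a line if, on every compact segment in $\OO$ parallel to that line, the distance to $\partial\OO$ attains its minimum at an end point. Our main result is the following (Theorem \ref{teo:main}).

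\begin{theorem*}[General Solvability Theorem]
An elliptic system is solvable on a domain $\OO\subseteq\R^3$ if and only if
\begin{itemize}
\item[(a)] $\OO$ is pseudoconvex along every axis of the system;
\item[(b)] $M_0=0$ or $H^1(\OO,\C)=0$;
\item[(c)] $M/M_1$ is Cohen--Macaulay or $H^2(\OO,\C)=0$.
\end{itemize}
\end{theorem*}

For example, let $p$ be an elliptic polynomial and let $q$ be prime to $p$. Then $q(\partial)$ maps the solutions of $p(\partial)u=0$ on $\OO$ onto themselves exactly when $\OO$ is pseudoconvex along the axes of the curve $\{p=q=0\}$ (Corollary \ref{cor:surjective}). Applications to elasticity and to monogenic functions are given in \S\ref{sec:Examples}.

The minimum principle in (a) comes from the theory of a single equation \cite[\S10.8]{Hormander}. Its relation with the separation of the space of integral curves was found by Duistermaat and H\"ormander \cite[\S6.4]{DH} for real vector fields, and a holomorphic counterpart is due to Suzuki \cite{Suzuki}. If the support of $M_1$ is a union of lines, the system can be decomposed algebraically into pieces with one axis each. The difficulty lies in irreducible curves with several axes, which occur as soon as lower order terms are present. We show that a decomposition still exists after dividing the solution sheaf by the constant sheaf of entire solutions (Theorem \ref{teo:splitting}). Each summand can be continued along its own axis. The remaining obstruction is a monodromy with values in the entire solutions, which we control by the homology of the complements of compact sets. Solvability then follows by Malgrange's duality method \cite{Malgrange}.

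The paper is organized as follows. Section \ref{sec:pre} collects the preliminaries on modules, axes and pseudoconvexity along a line. Section \ref{sec:curves} deals with systems whose characteristic variety is a curve. Subsection \ref{sub:pairs} writes them in terms of two commuting matrices. Subsection \ref{sub:splitting} proves the splitting, and Subsection \ref{sub:continuation} derives from it a continuation theorem (Theorem \ref{teo:continuation}). Subsection \ref{sub:solvability} characterizes solvability for these systems (Theorem \ref{teo:curves}). Section \ref{sec:GST} presents the general theorem, its corollaries and some examples.

\section{Preliminaries}\label{sec:pre}

Throughout, $\OO$ is a non-empty connected open subset of $\R^3$, $F=\R^3\setminus\OO$, and $d_\OO(x)\in[0,\infty]$ is the distance from $x$ to $F$. We write $\EE(\OO)=C^\infty(\OO,\C)$, and $\EE'(\OO)$ for the distributions with compact support in $\OO$. The product $\zeta\cdot z=\sum\zeta_iz_i$ is complex bilinear.

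\subsection{Systems, modules and solution sheaves}

The ring $\RR=\C[\zeta_1,\zeta_2,\zeta_3]$ acts on functions by $\zeta_i=\partial_i$. An $m\times r$ matrix $\PP$ over $\RR$ defines the module $M=\RR^r/\RR^m\PP$, where we use row vectors. A right-hand side $f\in\EE(\OO)^m$ is \emph{compatible} if $b(\partial)f=0$ for every $b\in\RR^m$ with $b\PP=0$. For a finitely generated module $M$ we set
\[
\HH^i(M):=\Ext^i_\RR(M,\EE(\OO)).
\]
Then $\HH^0(M)$ is the space of solutions of the homogeneous system, and \eqref{eq:system} is solvable on $\OO$ if and only if $\HH^1(M)=0$.

\begin{theorem}[\cite{Ehrenpreis,MalgrangeBourbaki,Palamodov}]\label{teo:EMP}
If $\OO$ is convex, then $\HH^i(M)=0$ for all $i\ge1$ and every finitely generated $M$.
\end{theorem}

Let $\Sol_M$ be the sheaf of smooth solutions of the homogeneous system. Theorem \ref{teo:EMP}, applied to balls, shows that a free resolution of $M$ gives a fine resolution of $\Sol_M$. Therefore, on every domain,
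\begin{equation}\label{eq:sheaf}
\HH^i(M)\simeq H^i(\OO,\Sol_M).
\end{equation}

\subsection{Elliptic modules and their axes}

The \emph{characteristic variety}, or support, $V(M)\subseteq\C^3$ is the zero set of $\Ann M$. Its set of points at infinity $V_\infty(M)\subseteq\mathbb P^2(\C)$ is the common zero set of the principal parts of the elements of $\Ann M$. The module and the system are \emph{elliptic} if $V_\infty(M)$ has no real point.

In this case $\Ann M$ contains a non-constant elliptic polynomial $p$. Indeed, choose non-constant $p_1,\ldots,p_l\in\Ann M$ whose principal parts have no common real zero in $\mathbb P^2$, raise them to powers of equal degree, and take $p=\sum\overline{p_i}\,p_i$, where the bar conjugates the coefficients. In particular the sections of $\Sol_M$ are real analytic. We recall that an elliptic operator $p(\partial)$ has a fundamental solution that is smooth outside the origin, and that it is surjective on $\EE(\OO)$ for every $\OO$ \cite{Malgrange,Hormander}.

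Let $M_k$ be the largest submodule of $M$ whose characteristic variety has dimension at most $k$. Thus $M_0$ is the largest submodule of finite dimension over $\C$, and $M_0\subseteq M_1\subseteq M_2=M$ when $M$ is elliptic.

\begin{definition}
The \emph{axes} of an elliptic module $M$ are the lines $\{x\in\R^3:\zeta\cdot x=0\}$, where $[\zeta]$ runs over the finite set $V_\infty(M_1)$. The axes of an algebraic curve with no real point at infinity are defined in the same way.
\end{definition}

The pieces $M_0$ and $M/M_1$ are treated by standard arguments. The zero module is regarded as Cohen--Macaulay.

\begin{proposition}\label{pro:extreme}
\textup{(i)} If $T$ is a module of finite dimension $l$ over $\C$, then $\HH^i(T)\simeq H^i(\OO,\C)^l$. If $T\subseteq M$, the map $\HH^0(M)\to\HH^0(T)$ is onto.

\textup{(ii)} Let $N$ be elliptic with $N_1=0$. Then $\HH^2(N)=0$. Moreover, $\HH^1(N)=0$ if and only if $N$ is Cohen--Macaulay or $H^2(\OO,\C)=0$.
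\end{proposition}

\begin{proof}
(i) In a basis of $T$ the system reads $\partial_iu=Z_iu$, with commuting constant $l\times l$ matrices $Z_i$. Its local solutions are the functions $\exp(\sum x_iZ_i)c$, $c\in\C^l$. Hence $\Sol_T$ is a constant sheaf, and \eqref{eq:sheaf} gives the first claim. An element of $\HH^0(T)$ extends to $\R^3$, where it lifts to $M$ by Theorem \ref{teo:EMP} applied to $M/T$.

(ii) Let $\mathcal A=\RR/(p)$, with $p\in\Ann N$ as above. This is a Gorenstein ring of dimension two, and the associated primes of $N$ are minimal primes of $\mathcal A$. The bidual $Q=\Hom_{\mathcal A}(\Hom_{\mathcal A}(N,\mathcal A),\mathcal A)$ has depth two at every point of its support, so it is Cohen--Macaulay. Maximal Cohen--Macaulay modules over a Gorenstein local ring are reflexive \cite[Theorem 3.3.10]{BrunsHerzog}. Hence $N\to Q$ is an isomorphism at all primes of $\mathcal A$ of height at most one. We obtain an exact sequence $0\to N\to Q\to T\to0$, where $\dim_\C T<\infty$, and $T=0$ exactly when $N$ is Cohen--Macaulay.

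The torsion $\RR$-module $Q$ has projective dimension at most one. By the Quillen--Suslin Theorem it has a free resolution given by one square matrix. The irreducible factors of the determinant divide $p$, so the determinant is elliptic and the matrix defines a surjective operator on $\OO$. Thus $\HH^i(Q)=0$ for $i\ge1$, and $\HH^i(N)\simeq\HH^{i+1}(T)$ for $i\ge1$. We conclude by (i), since $H^3(\OO,\C)=0$.
\end{proof}

\subsection{Pseudoconvexity along a line}\label{sub:geometry}

Fix a unit vector $e\in\R^3$, and call \emph{vertical} the lines and segments parallel to $e$. For $K\subset\OO$, let $\widehat K$ be the union of $K$ and of all vertical segments contained in $\OO$ with end points in $K$.

\begin{definition}
The domain $\OO$ is \emph{pseudoconvex along} $\R e$ if for every vertical segment $[a,b]\subset\OO$
\begin{equation}\label{eq:min}
d_\OO(x)\ge\min\{d_\OO(a),d_\OO(b)\}\quad\text{for all $x\in[a,b]$.}
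\end{equation}
\end{definition}

\begin{proposition}\label{pro:equivalent}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\OO$ is pseudoconvex along $\R e$;
\item[(ii)] $\widehat K$ is relatively compact in $\OO$ for every compact $K\subset\OO$;
\item[(iii)] if $D$ is an open disc in $e^\perp$ and $\OO$ contains $D+[\alpha,\beta]e$ and $\overline D+\{\alpha,\beta\}e$, then $\OO$ contains $\overline D+[\alpha,\beta]e$.
\end{itemize}
\end{proposition}

\begin{proof}
If (i) holds, $\widehat K$ is bounded and $d_\OO\ge\min_Kd_\OO$ on it, which gives (ii). Taking $K=\overline D+\{\alpha,\beta\}e$ in (ii) gives (iii).

Assume (iii). Let $[a,b]\subset\OO$ be vertical, let $\rho$ be the right-hand side of \eqref{eq:min}, and let $D_s\subset e^\perp$ be the open disc of radius $s$ about $0$. Let $s\in(0,\rho]$ be maximal with $[a,b]+D_s\subset\OO$. If $s<\rho$, then (iii) shows that the compact set $[a,b]+\overline{D_s}$ lies in $\OO$, and $s$ is not maximal. Hence $s=\rho$. The $\rho$-neighbourhood of $[a,b]$ is the union of $[a,b]+D_\rho$ and of the balls of radius $\rho$ about $a$ and $b$, so it lies in $\OO$.
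\end{proof}

A \emph{cavity} of $\OO$ is a non-empty compact subset of $F$ that is open in $F$. By Alexander duality, $\OO$ has no cavity if and only if $H^2(\OO,\C)=0$. In that case, if $K\subset\OO$ is compact, the bounded components of $\R^3\setminus K$ lie in $\OO$.

A \emph{leaf} is a connected component of the intersection of $\OO$ with a vertical line. Let $\Lambda$ be the set of leaves with the quotient topology. The projection $\pi:\OO\to\Lambda$ is open, and the orthogonal projection induces a local homeomorphism $\Lambda\to e^\perp$.

\begin{proposition}\label{pro:leaves}
If $\OO$ is pseudoconvex along $\R e$, then $\Lambda$ is a non-compact connected Hausdorff surface, and $\OO$ has no cavity.
\end{proposition}

\begin{proof}
Suppose that the leaves of $a$ and $b$ have no disjoint neighbourhoods. Then they lie on the same line, and there are $v_m\to0$ in $e^\perp$ with $[a,b]+v_m\subset\OO$. By \eqref{eq:min}, $d_\OO$ is bounded away from zero on these segments. Hence $[a,b]\subset\OO$ and the leaves coincide. A space with a local homeomorphism to the plane is not compact.

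Suppose that $F_0$ is a cavity. Choose a bounded open $W\supset F_0$ with $\overline W\cap F=F_0$, a unit vector $v\perp e$, and a point $y\in F_0$ where $v\cdot x$ is maximal on $F_0$. Let $(a,b)$ be the component of $y$ in $W\cap(y+\R e)$. Then $a,b\in\OO$, and $[a,b]+sv\subset\OO$ for small $s>0$. Since $d_\OO(y+sv)\le s$, this contradicts \eqref{eq:min}.
\end{proof}

\begin{examples}\label{ex:domains}
\leavevmode
\begin{itemize}
\item[(i)] An open solid torus of revolution about the $x_3$-axis is pseudoconvex along that axis. It is not pseudoconvex along the $x_1$-axis, as one sees at the inner equator.
\item[(ii)] The ramp $\{(s\cos\theta,s\sin\theta,x_3):1<s<2,\ 0<\theta<4\pi,\ |x_3-\theta|<1\}$ is pseudoconvex along the $x_3$-axis, although some vertical lines meet it in two intervals.
\item[(iii)] The complement of a compact vertical segment of positive length has a cavity. Its intersection with a small ball about any boundary point is pseudoconvex along the vertical. So the condition is not local.
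\end{itemize}
\end{examples}

\section{Systems whose characteristic variety is a curve}\label{sec:curves}

In this section $N\ne0$ is an elliptic module with $N_1=N$ and $N_0=0$. We write $\Sol=\Sol_N$.

\subsection{Pairs of commuting matrices}\label{sub:pairs}

After a rotation we may assume that the $x_1$-axis is not an axis of $N$. The points of $V_\infty(N)$ are then $[1:a_j:b_j]$, $j=1,\ldots,k$, with $k\ge1$. Set
\[
\lambda_j(z)=z_1+a_jz_2+b_jz_3,\qquad z\in\C^3.
\]
These linear forms are pairwise non-proportional. Each $\lambda_j$ maps $\R^3$ onto $\C$, and its kernel in $\R^3$ is an axis $\R e_j$, with $|e_j|=1$. Different indices may give the same axis.

Since $\zeta_1$ does not vanish on $V_\infty(N)$, the module $N$ is finitely generated over $\C[\zeta_1]$. It has no $\C[\zeta_1]$-torsion because $N_0=0$, so it is free, of some rank $r$. In a basis, $\zeta_2$ and $\zeta_3$ act by commuting $r\times r$ polynomial matrices $A(\zeta_1)$ and $B(\zeta_1)$. Put
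\[
X=\zeta_2I-A(\zeta_1),\qquad Y=\zeta_3I-B(\zeta_1).
\]
As $X$ and $Y$ are monic in different variables, their Koszul complex is a free resolution of $N$. Therefore $\HH^\bullet(N)$ is the cohomology of
\begin{equation}\label{eq:Koszul}
\EE(\OO)^r\xrightarrow{\ \dd_0\ }\EE(\OO)^{2r}\xrightarrow{\ \dd_1\ }\EE(\OO)^r,
\end{equation}
where $\dd_0u=(X(\partial)u,Y(\partial)u)$ and $\dd_1(f,g)=Y(\partial)f-X(\partial)g$.

We fix a non-constant elliptic $p\in\Ann N$ and a fundamental solution $\Phi$ of $p(\partial)$. Multiplication by $p$ on the resolution is homotopic to zero. Hence there are matrix differential operators $h_1,h_2$ with constant coefficients such that
\begin{equation}\label{eq:homotopy}
h_1\dd_0=p(\partial),\qquad \dd_0h_1+h_2\dd_1=p(\partial),\qquad \dd_1h_2=p(\partial).
\end{equation}

A point $(t,\alpha,\beta)$ lies in $V(N)$ exactly when $(\alpha,\beta)$ is a joint eigenvalue of $A(t)$ and $B(t)$. For large $|t|$ the joint eigenvalues therefore fall into $k$ groups, those of the $j$-th group being $(a_jt,b_jt)+o(|t|)$. Let $\Pi_j(t)$ be the spectral projection for the $j$-th group.

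Choose $\kappa\in\C$ such that the numbers $a_j+\kappa b_j$ are distinct. Then $\Pi_j(t)$ is the Riesz projection of $(A(t)+\kappa B(t))/t$ for a fixed small circle about $a_j+\kappa b_j$. So there is $t_0>0$ such that $\Pi_j$ is holomorphic near $\{|t|\ge t_0\}$, and by Cramer's rule it has polynomial growth. Its rank is constant, and it is positive since $[1:a_j:b_j]\in V_\infty(N)$. The $\Pi_j$ commute with $A$ and $B$, and their sum is $I$.

The columns of
\[
\Theta(z,t)=\exp\big(z_1tI+z_2A(t)+z_3B(t)\big)
\]
are entire solutions of $\dd_0u=0$ for each $t$.

\begin{proposition}\label{pro:estimate}
For all $\varepsilon,R>0$ there is a constant $C$ such that
\begin{equation}\label{eq:estimate}
\|\Theta(z,t)\Pi_j(t)\|\le C\exp\big(\RE(t\lambda_j(z))+\varepsilon|t|\big)\quad\text{for $|z|\le R$, $|t|\ge t_0$.}
\end{equation}
\end{proposition}

\begin{proof}
We have $\Theta\Pi_j=\exp(t\lambda_j(z))\exp(Z)\Pi_j$, where $Z=\big(z_2(A-a_jtI)+z_3(B-b_jtI)\big)\Pi_j$. Uniformly for $|z|\le R$, the spectral radius $\rho(Z)$ is $o(|t|)$ and $\|Z\|$ grows polynomially. The Schur triangular form gives $\|\exp Z\|\le \exp(\rho(Z))\sum_{i<r}(2\|Z\|)^i/i!$, and \eqref{eq:estimate} follows.
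\end{proof}

\subsection{Splitting modulo entire solutions}\label{sub:splitting}

Let $E$ be the space of solutions of $\dd_0u=0$ that are holomorphic on $\C^3$. We regard it as a constant subsheaf of $\Sol$.

\begin{definition}
A germ $u\in\Sol_x$ is \emph{of type $j$} if, for some $\rho>0$, it extends holomorphically to
\[
W_j(x,\rho)=\{z\in\C^3:|\lambda_j(z-x)|<\rho\}.
\]
These germs form a sheaf $\Sol_j$ with $E\subseteq\Sol_j\subseteq\Sol$. We set $\GG=\Sol/E$ and $\GG_j=\Sol_j/E$.
\end{definition}

We shall use the following two properties.
\begin{itemize}
\item[(P1)] A section of $\GG$ or $\GG_j$ on a connected open set is zero as soon as one of its germs is zero.
\item[(P2)] If $D\subseteq e_j^\perp$ is open and $J$ is a non-empty open interval, then every section of $\GG_j$ on $D+Je_j$ extends uniquely to $D+\R e_j$.
\end{itemize}
Property (P1) holds because a solution on a ball that has one germ in $E$ belongs to $E$, by analyticity. For (P2), let $\mathcal F_j$ be the sheaf on $\C$ whose sections on $U$ are the holomorphic solutions on $\{z\in\C^3:\lambda_j(z)\in U\}$. Then $\GG_j$ is the inverse image of $\mathcal F_j/E$ under $\lambda_j:\R^3\to\C$, and (P2) holds for every such inverse image.

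\begin{theorem}\label{teo:splitting}
$\GG=\GG_1\oplus\cdots\oplus\GG_k$.
\end{theorem}

\begin{proof}
It suffices to consider the stalks at $0$. Let $u\in\Sol_0$. The function $\phi(s)=u(s,0,0)$ is holomorphic near a square $\{|\RE s|,|\IM s|\le\delta\}$. For $\omega\in\{\pm1,\pm i\}$ let $\Gamma_\omega$ be the positively oriented side on which $\RE(\omega\sigma)=\delta$. If $|s|<\delta$ and $\sigma\in\Gamma_\omega$, then $(\sigma-s)^{-1}=\int_0^{\omega\infty}\exp(t(s-\sigma))\,dt$. Cauchy's formula becomes
\[
\phi(s)=\sum_\omega\int_0^{\omega\infty}\exp(ts)\phi_\omega(t)\,dt,\qquad
\phi_\omega(t)=\frac1{2\pi i}\int_{\Gamma_\omega}\exp(-t\sigma)\phi(\sigma)\,d\sigma,
\]
and $|\phi_\omega(t)|\le C\exp(-\delta|t|)$ on the ray of integration. Define
\[
u_0(z)=\sum_\omega\int_0^{\omega t_0}\Theta(z,t)\phi_\omega(t)\,dt,\qquad
u_j(z)=\sum_\omega\int_{\omega t_0}^{\omega\infty}\Theta(z,t)\Pi_j(t)\phi_\omega(t)\,dt.
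\]
Then $u_0\in E$, and by \eqref{eq:estimate} $u_j$ is a holomorphic solution on $W_j(0,\delta)$. The sum $u_0+\cdots+u_k$ agrees with $u$ on the $z_1$-axis. The equations express all derivatives of a solution through its $z_1$-derivatives, so the two germs are equal. Thus $\GG=\sum_j\GG_j$.

Now let $u_1+\cdots+u_k\in E$, with $u_j$ of type $j$. We must show that each $u_j$ is entire. Let $c_j\ge0$ be the least number such that $u_j$ extends holomorphically to $\{c_j|\lambda_j|<1\}$, and suppose that some $c_j$ is positive. Since the $\lambda_j$ are pairwise non-proportional, there is a point $z^0$ where $\max_jc_j|\lambda_j|$ equals $1$ and is attained for only one index, say $j=1$. Choose $\theta\in(0,1)$ and a ball $U$ about $z^0$ with $c_j|\lambda_j|<\theta$ on $\overline U$ for $j\ne1$.

Let $u_1=\sum_mg_m$ be the expansion in homogeneous polynomials. The Cauchy estimates for $u_2,\ldots,u_k$ and for the entire sum give $|g_m|\le C\theta^m$ on $U$. The functions $m^{-1}\log|g_m|$ are locally uniformly bounded above. Let $v$ be the upper regularization of their upper limit. It is plurisubharmonic or identically $-\infty$, and
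\[
v(\tau z)=v(z)+\log|\tau|\quad(\tau\in\C\setminus\{0\}),\qquad v\le\log(c_1|\lambda_1|),\qquad v(z^0)\le\log\theta.
\]
On each complex plane $\lambda_1=\text{const}$, the function $v$ is bounded above, hence constant. It follows that $v=\log(c|\lambda_1|)$ for some $c\ge0$, and $c\le\theta c_1$. By Hartogs' lemma, $\sum g_m$ converges locally uniformly on $\{c|\lambda_1|<1\}$. This contradicts the minimality of $c_1$.
\end{proof}

\begin{proposition}\label{pro:singular}
For each $j$ there is a section $\gamma$ of $\GG_j$ on $\R^3\setminus\R e_j$ that does not extend to any neighbourhood of $0$.
\end{proposition}

\begin{proof}
Choose $c\in\C^r$ with $\Pi_j(t)c\not\equiv0$. For $|\omega|=1$ set
\[
g_\omega(z)=\int_{\omega t_0}^{\omega\infty}\Theta(z,t)\Pi_j(t)c\,dt.
\]
By \eqref{eq:estimate} this is a holomorphic solution on the half-space $\RE(\omega\lambda_j(z))<0$. Where two such half-spaces meet, Cauchy's theorem shows that $g_\omega-g_{\omega'}$ is an integral over an arc of $|t|=t_0$, so it lies in $E$. Thus the $g_\omega$ define a section $\gamma$ of $\GG_j$ on $\R^3\setminus\R e_j$.

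If $\gamma$ extended near $0$, then $g_1$ would extend holomorphically near $0$. Some component of $\Pi_j(t)c$ has a Laurent expansion $c't^m(1+O(1/t))$ with $c'\ne0$. Take $l\ge0$ with $l+m\ge0$. For $s<0$, the same component of $\partial_1^lg_1(s,0,0)$ is
\[
c'\int_{t_0}^\infty \exp(st)\,t^{l+m}(1+O(1/t))\,dt.
\]
This is unbounded as $s\to0^-$, a contradiction.
\end{proof}

\subsection{Continuation from the complement of the domain}\label{sub:continuation}

A \emph{torsor} under a sheaf of abelian groups is a sheaf of sets with an action of that sheaf, locally isomorphic to the sheaf acting on itself.

Let $\TT$ be a $\GG_j$-torsor on an open set $O$. By (P2) its restriction to a segment $[a,b]\subset O$ parallel to $e_j$ is locally constant. This defines the \emph{transport} of germs from $a$ to $b$. Covering the segment by finitely many small cylinders on which $\TT$ is trivial, we see that transport carries a section near $a$ to a section near $b$. A section defined near the whole segment is invariant under transport.

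\begin{proposition}\label{pro:torsor}
Let $\OO$ be pseudoconvex along $\R e_j$ and let $K\subset\OO$ be compact. There is a compact set $K_j$, with $K\subseteq K_j\subset\OO$, that has the following property. Let $\TT$ be a $\GG_j$-torsor on $\R^3\setminus K$, and let $\tau$ be a section of $\TT$ defined outside some compact subset of $\OO$. Then $\TT$ has a section on $\R^3\setminus K_j$ that agrees with $\tau$ outside some compact subset of $\OO$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sub:geometry} with $e=e_j$. By Proposition \ref{pro:leaves}, $\Lambda$ is a non-compact Riemann surface. The union of $\pi(K)$ and of the relatively compact components of $\Lambda\setminus\pi(K)$ is therefore compact \cite[\S23]{Forster}. Since $\pi$ is open, this union is contained in $\pi(H)$ for some compact $H$ with $K\subseteq H\subset\OO$. Let $K_j$ be the closure of $\widehat H$. It is compact in $\OO$ by Proposition \ref{pro:equivalent}.

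Given $\tau$, choose $\delta>0$ so small that
\[
L=\{x:d_\OO(x)\ge\delta,\ |x|\le1/\delta\}
\]
contains $K_j$ and $\tau$ is defined on $\R^3\setminus L$. By \eqref{eq:min}, each leaf meets $L$ in a compact interval, possibly empty. Call a leaf $\ell\notin\pi(K)$ \emph{good} if transport along $\ell$ carries $\tau_a$ to $\tau_b$ for all $a,b\in\ell\setminus L$.

\emph{Step 1. Every leaf that misses $H$ is good.} Let $\ell\notin\pi(K)$, and choose distinct $a,b\in\ell\setminus L$ with $\ell\cap L\subset(a,b)$. If $D\subset e^\perp$ is a small disc about $0$, then $[a,b]+D\subset\OO\setminus K$ and $\{a,b\}+D$ misses $L$. Let $\ell_v$ be the leaf containing $[a,b]+v$. After shrinking $D$ we have
\[
\ell_v\cap L\subset(a,b)+v\quad\text{for all $v\in D$.}
\]
Otherwise a sequence of points of $\ell_v\cap L$, with $v\to0$, would converge to a point $x\in L\setminus(a,b)$. Since $\Lambda$ is Hausdorff, $x$ would lie on $\ell$, against the choice of $a$ and $b$.

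Transport $\tau$ from a neighbourhood of $a$ to a neighbourhood of $b$, and subtract $\tau$. The difference is a section of $\GG_j$ near $b$, and for small $v$ the leaf $\ell_v$ is good exactly when this section has zero germ at $b+v$. By (P1), either all leaves near $\ell$ are good or none is. So the good leaves form a union of components of $\Lambda\setminus\pi(K)$. All leaves outside the compact set $\pi(L)$ are good. Hence every component that is not relatively compact consists of good leaves, and these components cover $\Lambda\setminus\pi(H)$.

\emph{Step 2. If $[a,b]\subset\R^3\setminus H$ is vertical and $a,b\notin L$, transport carries $\tau_a$ to $\tau_b$.} The compact set $[a,b]\cap L$ meets only finitely many leaves $\ell$. For each of them the interval $\ell\cap L$ lies in $(a,b)$. As $H\subseteq L$, the leaf $\ell$ misses $H$, so it is good. Thus transport across each of these intervals preserves $\tau$. On the rest of $[a,b]$ the section $\tau$ is defined, and so it is preserved there too.

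\emph{Step 3.} Let $U$ be the open set of points that can be joined to $\R^3\setminus L$ by a vertical segment, possibly a point, in $\R^3\setminus H$. By Step 2, transport extends $\tau$ from $\R^3\setminus L$ to a well-defined section on $U$. If $x\notin U\cup H$, the maximal vertical interval through $x$ in $\R^3\setminus H$ lies in $L$. It is then bounded, with end points in $H$, and $x\in\widehat H$. Therefore $U\supseteq\R^3\setminus K_j$.
\end{proof}

\begin{theorem}\label{teo:continuation}
Let $\OO$ be pseudoconvex along every axis of $N$ and let $K\subset\OO$ be compact. There is a compact set $K'$, with $K\subseteq K'\subset\OO$, that has the following property. Let $f\in\EE(\R^3\setminus K)^{2r}$ satisfy $\dd_1f=0$. If the equation $\dd_0w=f$ has a smooth solution outside some compact subset of $\OO$, then it has a smooth solution on $\R^3\setminus K'$.
\end{theorem}

\begin{proof}
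Let $K_1,\ldots,K_k$ be given by Proposition \ref{pro:torsor} and let $O=\R^3\setminus\bigcup_jK_j$. Choose an exhaustion $C_1\subset C_2\subset\cdots$ of $\OO$ by finite unions of closed cubes, with $\bigcup_jK_j\subseteq C_1$. The images
\[
I_m=\operatorname{im}\big(H_1(\R^3\setminus C_m,\C)\to H_1(O,\C)\big)
\]
form a decreasing sequence of finite-dimensional spaces. It is constant from some index $m_0$ on. We set $K'=C_{m_0}$.

Let $f$ and a solution $w$ be as in the statement. By Theorem \ref{teo:EMP}, the local solutions of the equation form an $\Sol$-torsor $\TT$ on $\R^3\setminus K$. By Theorem \ref{teo:splitting},
\[
\TT_j=\TT\Big/\Big(E+\sum_{i\ne j}\Sol_i\Big)
\]
is a $\GG_j$-torsor, and $\TT/E\simeq\TT_1\times\cdots\times\TT_k$. Apply Proposition \ref{pro:torsor} to the image of $w$ in each $\TT_j$. We obtain a section $\overline w$ of $\TT/E$ on $O$ that is represented by $w$ outside some compact subset of $\OO$.

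The local solutions representing $\overline w$ form an $E$-torsor on $O$. Its monodromy is a linear map $H_1(O,\C)\to E$, and it has a section on $\R^3\setminus C_m$ if and only if this map vanishes on $I_m$. For large $m$ the function $w$ is such a section. Hence the monodromy vanishes on $I_{m_0}$, and there is a section on $\R^3\setminus K'$.
\end{proof}

\subsection{Solvability}\label{sub:solvability}

We first consider the complex \eqref{eq:Koszul} on distributions with compact support.

\begin{proposition}\label{pro:compact}
Let $\OO$ be pseudoconvex along every axis of $N$. Then the sequence
\[
0\longrightarrow\EE'(\OO)^r\xrightarrow{\ \dd_0\ }\EE'(\OO)^{2r}\xrightarrow{\ \dd_1\ }\EE'(\OO)^r
\]
is exact, and the range of $\dd_1$ is weak-$*$ closed.
\end{proposition}

\begin{remark}\label{rem:transpose}
The commuting matrices $-A(-t)^{\mathsf T}$ and $-B(-t)^{\mathsf T}$ define a module $N^*$ of the same kind as $N$, with $V(N^*)=-V(N)$. Thus $N$ and $N^*$ have the same axes, and $N^{**}=N$. Up to signs and the order of the two blocks in the middle term, the transpose of the complex \eqref{eq:Koszul} of $N^*$ is the complex of Proposition \ref{pro:compact} for $N$.
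\end{remark}

\begin{proof}[Proof of Proposition \ref{pro:compact}]
\emph{Exactness.} On $\R^3$ the sequence is exact, by Theorem \ref{teo:EMP} for $N^*$ and transposition. So $\dd_0$ is injective, and if $\mu\in\EE'(\OO)^{2r}$ and $\dd_1\mu=0$, then $\mu=\dd_0w$ with $w\in\EE'(\R^3)^r$. By \eqref{eq:homotopy}, $p(\partial)w=0$ outside $\supp\mu$. By analyticity $w$ vanishes on the unbounded component of $\R^3\setminus\supp\mu$. Since $\OO$ has no cavity, $\supp w\subset\OO$.

\emph{Supports.} Fix a compact $K\subset\OO$. Take $K'$ from Theorem \ref{teo:continuation} and $\chi\in C_c^\infty(\OO)$ equal to $1$ near $K'$. Suppose that $\sigma=\dd_1\mu$, with $\mu\in\EE'(\OO)^{2r}$ and $\supp\sigma\subseteq K$. The distribution $f=\Phi*h_2\sigma$ is smooth outside $K$, and \eqref{eq:homotopy} gives
\[
\dd_1f=\sigma,\qquad f=\mu-\dd_0(\Phi*h_1\mu).
\]
Thus $\dd_0w=f$ has a smooth solution outside $K\cup\supp\mu$. By Theorem \ref{teo:continuation} it has a smooth solution $w$ outside $K'$. Setting $\mu'=f-\dd_0((1-\chi)w)$, we get
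\begin{equation}\label{eq:support}
\dd_1\mu'=\sigma,\qquad\supp\mu'\subseteq\supp\chi.
\end{equation}

\emph{Closed range.} Let $s\in\R$. Let $\mathcal X$ be the Hilbert space of $r$-tuples in $H^s(\R^3)$ supported in $K$, and let $\mathcal Z$ be its intersection with the range of $\dd_1$. We show that $\mathcal Z$ is closed in $\mathcal X$.

Choose a closed ball $\overline{B}_\varepsilon$ about $0$ such that $L=\supp\chi+\overline B_\varepsilon\subset\OO$. Cutting off $\Phi$, we get $\Psi\in\EE'(\R^3)$ and a smooth function $\psi$, both supported in $\overline B_\varepsilon$, with $p(\partial)\Psi=\delta_0-\psi$. Then
\begin{equation}\label{eq:parametrix}
\sigma=\dd_1(\Psi*h_2\sigma)+\psi*\sigma\quad\text{for all $\sigma\in\mathcal X$.}
\end{equation}
For $i=0,1$ consider the Hilbert space
\[
\mathcal Y_i=\{(\sigma,\mu)\in\mathcal X\times H^i(\R^3)^{2r}:\supp\mu\subseteq L,\ \dd_1\mu=\psi*\sigma\}.
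\]
Its projection to $\mathcal X$ lies in $\mathcal Z$ by \eqref{eq:parametrix}. The projection is all of $\mathcal Z$, because by \eqref{eq:support} we may take $\mu=\psi*\mu'$. The two quotient norms $\|\cdot\|_0\le\|\cdot\|_1$ on $\mathcal Z$ are complete, hence equivalent.

If $\mathcal Z$ were not closed, there would be $\sigma_m\in\mathcal Z$ with $\|\sigma_m\|_0=1$ and $\sigma_m\to0$ in $\mathcal X$. Lift them to a bounded sequence $(\sigma_m,\mu_m)$ in $\mathcal Y_1$. By Rellich's theorem we may assume that $\mu_m\to\mu$ in $L^2$, and then $\dd_1\mu=0$. So $(\sigma_m,\mu_m-\mu)\to0$ in $\mathcal Y_0$, which contradicts $\|\sigma_m\|_0=1$.

The polar of a neighbourhood of $0$ in $\EE(\OO)^r$ lies in a closed ball of $\mathcal X$, for suitable $K$ and $s$. The intersection of this ball with $\mathcal Z$ is weakly compact. Hence the range of $\dd_1$ meets every such polar in a weak-$*$ closed set. By Banach's theorem on subspaces of the dual of a Fr\'echet space \cite[Ch.~37]{Treves}, the range is weak-$*$ closed.
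\end{proof}

\begin{theorem}\label{teo:curves}
We have $\HH^1(N)=0$ if and only if $\OO$ is pseudoconvex along every axis of $N$. In this case also $\HH^2(N)=0$.
\end{theorem}

\begin{proof}
Assume that $\OO$ is pseudoconvex along every axis, and apply Proposition \ref{pro:compact} to $N^*$. By Remark \ref{rem:transpose}, the transposes of the operators in \eqref{eq:Koszul} have weak-$*$ closed ranges, $\dd_1^{\mathsf T}$ is injective, and $\operatorname{im}\dd_1^{\mathsf T}=\ker\dd_0^{\mathsf T}$. A continuous linear map of Fr\'echet spaces has closed range if its transpose has weak-$*$ closed range \cite[\S26]{MeiseVogt}. By the Hahn--Banach theorem, $\dd_1$ is onto and $\operatorname{im}\dd_0=\ker\dd_1$.

Conversely, assume that $\HH^1(N)=0$. We first show that $\OO$ has no cavity. Take $\zeta\in V(N)$. The commuting matrices $X(\zeta)$ and $Y(\zeta)$ have the joint eigenvalue $(0,0)$, and so do their transposes. Hence there is a vector $c\in\C^r$ outside $\operatorname{im}X(\zeta)+\operatorname{im}Y(\zeta)$. Suppose that $F_0$ is a cavity, and let $y\in F_0$. The distribution $f=\Phi*h_2(c\,\delta_y)$ is smooth on $\OO$ and satisfies $\dd_1f=c\,\delta_y$. By assumption $f=\dd_0u$ on $\OO$. Take $\chi\in C_c^\infty(\OO\cup F_0)$ equal to $1$ near $F_0$. Then $\mu=f-\dd_0((1-\chi)u)$ has compact support in the open set $\OO\cup F_0$, and $\dd_1\mu=c\,\delta_y$. Testing against $\exp(-\zeta\cdot x)$ gives $c\in\operatorname{im}X(\zeta)+\operatorname{im}Y(\zeta)$, a contradiction.

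It follows that $H^2(\OO,E)=\Hom(H_2(\OO,\C),E)=0$. The exact sequence
\[
H^1(\OO,\Sol)\longrightarrow H^1(\OO,\GG)\longrightarrow H^2(\OO,E),
\]
together with \eqref{eq:sheaf} and Theorem \ref{teo:splitting}, shows that $H^1(\OO,\GG_j)=0$ for every $j$.

Suppose that condition (iii) of Proposition \ref{pro:equivalent} fails for $e=e_j$. After a translation we may assume that
\[
0\notin\OO,\qquad 0\in\partial D,\qquad\alpha<0<\beta,\qquad \big(D+[\alpha,\beta]e\big)\cup\{\alpha e,\beta e\}\subset\OO.
\]
The open sets $\OO_+=\OO\setminus(-\infty,0]e$ and $\OO_-=\OO\setminus[0,\infty)e$ cover $\OO$, and they intersect in $\OO\setminus\R e$. Let $\gamma$ be the section of Proposition \ref{pro:singular}. By the Mayer--Vietoris sequence, $\gamma=\gamma_+-\gamma_-$ on $\OO\setminus\R e$, with $\gamma_\pm\in\GG_j(\OO_\pm)$.

By (P2), the germ of $\gamma_+$ at $\beta e$ and the germ of $\gamma_-$ at $\alpha e$ extend to sections $\widetilde\gamma_+$ and $\widetilde\gamma_-$ on $D'+\R e$, where $D'\subset e^\perp$ is a small disc about $0$. The connected set $(D\cap D')+(\alpha,\beta)e$ lies in $\OO_+\cap\OO_-$, and its closure contains $\alpha e$ and $\beta e$. By (P1), $\gamma_\pm=\widetilde\gamma_\pm$ on this set. By (P1) again, $\gamma=\widetilde\gamma_+-\widetilde\gamma_-$ on all of $(D'\setminus\{0\})+\R e$. So $\gamma$ extends to a neighbourhood of $0$, a contradiction.
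\end{proof}

\section{General Solvability Theorem and applications}\label{sec:GST}

\begin{theorem}[General Solvability Theorem]\label{teo:main}
Let $M$ be a finitely generated elliptic $\RR$-module and let $\OO\subseteq\R^3$ be a domain. Then $\HH^1(M)=0$ if and only if the following conditions hold:
\begin{itemize}
\item[(a)] $\OO$ is pseudoconvex along every axis of $M$;
\item[(b)] $M_0=0$ or $H^1(\OO,\C)=0$;
\item[(c)] $M/M_1$ is Cohen--Macaulay or $H^2(\OO,\C)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $M$ has at least one axis, then (a) implies (c), by Proposition \ref{pro:leaves}. The axes come from all one-dimensional associated primes of $M$, including the embedded ones. For a disconnected open set the theorem applies to each component.
\end{remark}

We state two consequences before giving the proof.

\begin{corollary}\label{cor:surjective}
Let $\PP$ be a square matrix with elliptic determinant, and let $q\ne0$ be a polynomial prime to $\det\PP$. Then $q(\partial)$ maps the space of smooth solutions of $\PP(\partial)u=0$ on $\OO$ onto itself if and only if $\OO$ is pseudoconvex along every axis of the curve $\{\det\PP=q=0\}$. If this set is empty, there is no condition.
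\end{corollary}

\begin{proof}
The module $Q$ of $\PP$ has projective dimension at most one, and $\HH^1(Q)=0$. Multiplication by $q$ is injective on $Q$. Hence $N=Q/qQ$ has projective dimension at most two, so $N_0=0$. Also $V(N)=\{\det\PP=q=0\}$, so $N_1=N$. The long exact sequence identifies $\HH^1(N)$ with the cokernel of $q(\partial)$ on $\HH^0(Q)$.
\end{proof}

If the principal parts of $\det\PP$ and $q$ are coprime, the points at infinity of the curve are their common zeros. The condition is then independent of the lower order terms.

The next statement determines the domains on which Boggio's decomposition \cite{Boggio} holds.

\begin{corollary}\label{cor:Boggio}
Let $p$ and $q$ be coprime elliptic polynomials. Every solution of $p(\partial)q(\partial)u=0$ on $\OO$ is a sum $u_1+u_2$, with $p(\partial)u_1=0$ and $q(\partial)u_2=0$ on $\OO$, if and only if $\OO$ is pseudoconvex along every axis of $\{p=q=0\}$.
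\end{corollary}

\begin{proof}
Since $q(\partial)$ is surjective on $\EE(\OO)$, it maps $\ker(pq)(\partial)$ onto $\ker p(\partial)$. So the decomposition always exists if and only if $q(\partial)$ maps $\ker p(\partial)$ onto itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $N=M_1/M_0$ and $N'=M/M_1$. The module $N$ has the same axes as $M$. Theorem \ref{teo:curves} applies to it, and holds trivially if $N=0$. By Proposition \ref{pro:extreme}, $\HH^2(N')=0$ and $\HH^0(M_1)\to\HH^0(M_0)$ is onto. We therefore have exact sequences
\begin{gather}
\HH^0(M)\to\HH^0(M_1)\to\HH^1(N')\to\HH^1(M)\to\HH^1(M_1)\to0,\label{eq:first}\\
0\to\HH^1(N)\to\HH^1(M_1)\to\HH^1(M_0)\to\HH^2(N).\label{eq:second}
\end{gather}
By Theorem \ref{teo:curves} and Proposition \ref{pro:extreme}, conditions (a), (b) and (c) are equivalent to the vanishing of $\HH^1(N)$, $\HH^1(M_0)$ and $\HH^1(N')$, respectively. If all three hold, then \eqref{eq:second} and \eqref{eq:first} give $\HH^1(M)=0$.

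Conversely, let $\HH^1(M)=0$. Then $\HH^1(M_1)=0$ by \eqref{eq:first}, and $\HH^1(N)=0$ by \eqref{eq:second}. This is (a). Theorem \ref{teo:curves} now gives $\HH^2(N)=0$, so \eqref{eq:second} yields $\HH^1(M_0)=0$, which is (b). If $N\ne0$, there is an axis, and (c) follows from Proposition \ref{pro:leaves}. If $N=0$, then $M_1=M_0$, and the first map in \eqref{eq:first} is onto by Proposition \ref{pro:extreme}. Hence $\HH^1(N')=0$, which is (c).
\end{proof}

\subsection{Examples}\label{sec:Examples}

\subsubsection{An irreducible curve with two axes}
Consider the system
\[
(\Delta+1)u=f,\qquad(\partial_1\partial_2-1)u=g.
\]
Its characteristic curve is given by $\zeta_2=1/\zeta_1$ and $(\zeta_1\zeta_3)^2=-(\zeta_1^4+\zeta_1^2+1)$, so it is irreducible. The points at infinity are $[0:1:\pm i]$ and $[1:0:\pm i]$. Hence the system is solvable on $\OO$ if and only if $\OO$ is pseudoconvex along both the $x_1$-axis and the $x_2$-axis. In particular it is not solvable on the torus of Examples \ref{ex:domains}.

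\subsubsection{Monogenic functions}
Write the coordinates of $\R^3$ as $x_0,x_1,x_2$. A function $f:\OO\to\mathbb H$ is \emph{monogenic} if $(\partial_0+i\partial_1+j\partial_2)f=0$, where $i,j$ are quaternionic units. Its hypercomplex derivative is $\partial_0f$ (see \cite{GHS}). The determinant of this real $4\times4$ system is $(\zeta\cdot\zeta)^2$. By Corollary \ref{cor:surjective} with $q=\zeta_0$, every monogenic function on $\OO$ has a monogenic primitive if and only if $\OO$ is pseudoconvex along the real axis. In contrast with holomorphic primitives in the plane, simple connectivity is neither necessary nor sufficient. A solid torus about the real axis and a spherical shell show this.

\subsubsection{Linear elasticity}
Let $-1<\nu<1/2$ be the Poisson ratio. A harmonic function $\phi$ and a harmonic vector field $\psi$ on $\OO$ define the Papkovich--Neuber displacement
\[
u=\nabla(\phi+x\cdot\psi)-4(1-\nu)\psi.
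\]
Suppose that $u=0$, and put $h=(\phi+x\cdot\psi)/(4(1-\nu))$. Then $\psi=\nabla h$ and $4(1-\nu)\Delta h=2\operatorname{div}\psi=2\Delta h$, so $h$ is harmonic. Conversely, for harmonic $h$ the potentials $\psi=\nabla h$ and $\phi=4(1-\nu)h-x\cdot\nabla h$ give $u=0$.

It follows that the component $\psi_3$ can always be removed without changing $u$ exactly when $\partial_3$ is surjective on the harmonic functions on $\OO$. By Corollary \ref{cor:surjective}, this happens if and only if $\OO$ is pseudoconvex along the $x_3$-axis. This gives the exact condition, on arbitrary domains, in the elimination problem for a rectangular component studied in \cite{EubanksSternberg,Millar,TranCong}.

By Corollary \ref{cor:Boggio}, the same domains are those on which Boggio's decomposition holds for two operators $\partial_1^2+\partial_2^2+c\,\partial_3^2$ with distinct positive values of $c$. Such pairs occur for transversely isotropic bodies.

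\end{document}
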